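\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title[A fully nonlinear Schr\"odinger equation]
{Bound states for a fully nonlinear Schr\"odinger equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We look for positive decaying solutions of
$$
\mathcal M^{\pm}_{\lambda,\Lambda}(D^2u)-V(x)u+u^p=0\quad\text{in }\R^n,
$$
where $\mathcal M^\pm_{\lambda,\Lambda}$ are Pucci's extremal operators.
Felmer and Ikoma proved existence for potential wells when $n=1$. For
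$n\ge2$ the usual methods do not apply, since the equation has no energy
and the operator is not differentiable. We show that the ground state
of the autonomous equation is nondegenerate, and we carry out a
finite-dimensional reduction in which invariance of domain replaces the
implicit function theorem and moving planes replace the energy
expansions. For every $n\ge2$ and all ellipticity constants, this gives
three results for subcritical $p$. A solution exists for large classes
of potential wells, with no symmetry or smallness assumption, whenever
the Lane--Emden equation has the Liouville property. Semiclassical
solutions concentrate at any finite family of critical sets of $V$ with
nonzero degree. Finally, there are infinitely many nonradial solutions
if $V$ is radial and decreases algebraically to its limit.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the fully nonlinear Schr\"odinger equation
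\begin{equation}\label{eq:main}
F(D^2u)-V(x)u+u^p=0\quad\text{in }\R^n,\qquad
u>0,\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $n\ge2$, $p>1$ and, for a symmetric matrix $M$ with eigenvalues $e_i$,
$$
F(M):=\sum_{e_i<0}e_i+\kappa\sum_{e_i>0}e_i,\qquad \kappa>0.
$$
Up to a factor, which a dilation removes, $F$ is Pucci's operator
$\mathcal M^+_{\lambda,\Lambda}$ if $\kappa=\Lambda/\lambda$, and
$\mathcal M^-_{\lambda,\Lambda}$ if $\kappa=\lambda/\Lambda$. These are
the model Bellman operators of stochastic control, and the extremal
members of the class of uniformly elliptic operators \cite{CC}. Solutions
are understood to be $C^2$, and in the three theorems below
$$
V\in C^1(\R^n),\qquad \inf V>0,\qquad V\text{ and }\nabla V\text{ are bounded}.
$$

For $\kappa=1$ the operator is the Laplacian, and three kinds of
existence results are classical. If $V$ is a potential well, a solution
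is obtained by minimization \cite{Lions,Rab}. If a small parameter
multiplies the Laplacian, there are solutions with peaks near stable
critical points of $V$ \cite{FW,Oh,Li}. If $V$ is radial and tends slowly
to its limit from above, there are infinitely many solutions, whose
peaks lie on large circles \cite{WY}. The first result depends on the
energy. The others depend on the nondegeneracy of the ground state
\cite{Kwong} and on a smooth Lyapunov--Schmidt reduction.

Much less is known for $\kappa\ne1$. Set $\tilde n:=1+(n-1)/\kappa$. Cutr\`i
and Leoni \cite{CL} proved that the Liouville property
\begin{equation}\label{L}\tag{L}
F(D^2v)+v^p=0\ \text{ has no bounded positive solution in }\R^n
\end{equation}
holds whenever $(\tilde n-2)p\le\tilde n$. We call $p$ \emph{subcritical}
if this equation has no positive \emph{radial} solution. This is implied
by \eqref{L}, and the corresponding critical exponents were found by
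Felmer and Quaas \cite{FQ1}. For constant $V$, existence, radial symmetry
and uniqueness for \eqref{eq:main} were studied in \cite{FQ2}, \cite{DS}
and \cite{FQT}, respectively. In bounded domains, positive solutions
were obtained by degree theory in \cite{QS}. For nonconstant potentials
in the whole space, the closest work is that of Felmer and Ikoma
\cite{FI}, who proved existence for potential wells in dimension one.
This leads to the following question: \emph{does the existence theory
for the Schr\"odinger equation with a potential extend to Pucci's
operators in dimensions $n\ge2$?} To our knowledge, it has remained open
for each of the three kinds of results above. We obtain a result of each
kind, for every $n\ge2$ and every $\kappa>0$.

\begin{theorem}\label{thm:well}
Assume \eqref{L}, let $V(x)\to1$ as $|x|\to\infty$, and suppose that one
of the following conditions holds.
\begin{enumerate}
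\item[(V1)] There are $\vartheta\in(0,1]$ and $\gamma\ge0$ such that, for
large $|x|$,
$$
x\cdot\nabla V(x)\ge\vartheta|x|\,|\nabla V(x)|,\qquad
|\nabla V(x)|=e^{-\gamma|x|+o(|x|)}.
$$
If $\gamma>0$, we also require $V\le1$ in $\R^n$.
\item[(V2)] $V\le1$, $V\not\equiv1$, and $1-V(x)=o(e^{-\gamma|x|})$ for
every $\gamma>0$.
\end{enumerate}
Then \eqref{eq:main} has a solution.
\end{theorem}

For subcritical $p$, let $U$ be the radial solution of \eqref{eq:main}
with $V\equiv1$ (see Proposition~\ref{prop:U}), and let
$U_\mu(x):=\mu^{1/(p-1)}U(\sqrt\mu\,x)$, which corresponds to $V\equiv\mu$.

\begin{theorem}\label{thm:peaks}
Let $p$ be subcritical. Let $D_1,\dots,D_k$ be bounded open sets with
disjoint closures, such that $\nabla V\ne0$ on $\partial D_j$ and
$\deg(\nabla V,D_j,0)\ne0$ for every $j$. Then, for every small
$\varepsilon>0$, the equation $\varepsilon^2F(D^2u)-Vu+u^p=0$ has a
positive decaying solution of the form
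$$
u_\varepsilon(x)=\sum_{j=1}^kU_{V(P_j^\varepsilon)}
\Big(\frac{x-P^\varepsilon_j}{\varepsilon}\Big)+\phi_\varepsilon(x),
$$
where $P_j^\varepsilon\in D_j$, $\nabla V(P_j^\varepsilon)\to0$ and
$\|\phi_\varepsilon\|_\infty=O(\varepsilon)$.
\end{theorem}

\begin{theorem}\label{thm:ring}
Let $p$ be subcritical and let $V$ be radial, with
$r^\nu V'(r)\to-V_*<0$ as $r\to\infty$ for some $\nu>1$. Then
\eqref{eq:main} has infinitely many nonradial solutions. More precisely,
for every large $k$ there is a solution with $k$ peaks, placed at the
vertices of a regular polygon whose radius tends to infinity with $k$.
\end{theorem}

There are two obstacles. The first is that $F$ is not differentiable at
singular matrices, and $D^2U$ is singular on the spheres where $U''$
changes sign. Hence the coefficients of the linearized equation change
by an amount of order one under arbitrarily small perturbations of $U$,
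and the usual contraction argument is not available. The second is the
lack of an energy and of a Pohozaev identity. These are the standard
tools for preventing peaks from escaping to infinity, and for computing
the interaction between peaks. Here even the tails of different peaks
interact nonlinearly.

To deal with the first obstacle, we observe that only one coefficient of
the linearized equation jumps. This gives an $H^2$ estimate for
differences of solutions, from which we deduce that the projected
equation is described by an \emph{injective} compact perturbation of the
identity. Invariance of domain then provides the correction. We only
prove that the correction is continuous in the parameters, and we solve
the reduced equations by degree, as is done in \cite{CMP} for a
variational system with non-Lipschitz coupling.

To deal with the second, we use the method of moving planes \cite{GNN}
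in a form which tolerates a small error of the wrong sign. In
Theorem~\ref{thm:well} it confines the peaks to a fixed ball. In
Theorem~\ref{thm:ring} it shows that a ring of peaks tends to contract,
with no need to compute the interaction. The use of moving planes for
a priori bounds goes back to \cite{FLN}, and their quantitative use
through Harnack's inequality to \cite{ABR}.

\begin{remark}\rm
Although \eqref{eq:main} is not variational, the linearized operator at
$U$ is symmetric with respect to an explicit discontinuous weight. As a
consequence, the leading term of the reduced equation is the gradient
of a weighted average of $V$; see Proposition~\ref{prop:exp}.
\end{remark}

\begin{remark}\rm
For $\gamma=0$, condition (V1) is of the type introduced for the
Laplacian in \cite{CDS}, and it places no restriction on $V$ in bounded
sets. Condition (V2) allows every compactly supported well. We do not
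know whether $V\le1$ and $V\to1$ alone are sufficient, as they are for
$\kappa=1$. Beyond subcriticality, \eqref{L} is only needed for an
$L^\infty$ bound.
\end{remark}

Section~\ref{sec:setting} contains the study of the ground state and the
definition of the projected problem, which is solved in
Section~\ref{sec:inf}. In Section~\ref{sec:fin} we expand the reduced
equations and prove the moving plane estimate. The three theorems are
proved in Section~\ref{sec:proofs}.

\section{The problem: ground state and setting}\label{sec:setting}

Fix $0<\mu_1\le1\le\mu_2$. All potentials below take values in
$[\mu_1,\mu_2]$ and are $\mu_2$-Lipschitz. Constants may depend on
$n,p,\kappa,\mu_1,\mu_2$. We define $\delta>0$ by
$$
p(2\delta)^{p-1}=\mu_1/2 .
$$
The letter $A$ denotes any measurable field of symmetric matrices with
eigenvalues between $1$ and $\kappa$. For $C^2$ functions $v_1,v_2$ one
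has $F(D^2v_1)-F(D^2v_2)=A:D^2(v_1-v_2)$ for some such $A$. We use the
Krylov--Safonov H\"older and Harnack estimates for these linear operators
\cite[Chapter~9]{GT}. Since $F$ is convex or concave, we also have
interior $C^{2,\alpha}$ estimates for $F(D^2v)=f\in C^{0,\alpha}$
\cite[Chapters~6 and~8]{CC}. We fix $\alpha\in(0,1)$ so small that both
estimates hold with this exponent.

If $A:D^2v-qv=f$ in $B_\rho(x)$ and $q\ge\mu_1/2$, comparison with a sum
of hyperbolic cosines gives, for some $\sigma>0$,
\begin{equation}\label{eq:decay}
|v(x)|\le C\sup_{B_\rho(x)}|f|+Ce^{-\sigma\rho}\sup_{B_\rho(x)}|v| .
\end{equation}
For a solution $u$ of \eqref{eq:main}, we call the compact set
$\mathcal C:=\{u\ge\delta\}$ its \emph{core}. Evaluating the equation at
a maximum point and using \eqref{eq:decay}, we get
\begin{equation}\label{eq:core}
\max u\ge\mu_1^{1/(p-1)}>2\delta,\qquad
u(x)\le Ce^{-\sigma\dist(x,\mathcal C)}\quad\text{for }x\notin\mathcal C .
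\end{equation}

\subsection{The ground state}
If $V\equiv1$, every solution of \eqref{eq:main} is radial and decreasing
about some point \cite{DS}. It therefore solves, for some $s>0$,
\begin{equation}\label{eq:ode}
u''=\Psi\Big(u-u_+^p-\frac{n-1}ru'\Big),\qquad u(0)=s,\quad u'(0)=0,
\end{equation}
where $\Psi(z):=z$ for $z\le0$ and $\Psi(z):=z/\kappa$ for $z\ge0$. Given
a solution $u$ of \eqref{eq:ode}, set $a:=1$ where $u''<0$ and
$a:=\kappa$ elsewhere, and define
$$
L_0\phi:=a\phi''+\frac{n-1}r\phi'-\phi+pu_+^{p-1}\phi,\qquad
\omega(r):=\exp\int_1^r\frac{n-1}{a(t)\,t}\,dt .
$$
We then have
\begin{equation}\label{eq:green}
\big(\omega(\phi\psi'-\psi\phi')\big)'=\frac\omega a\,(\phi L_0\psi-\psi L_0\phi).
\end{equation}

The next proposition is proved by the shooting argument of Kwong
\cite{Kwong} and McLeod \cite{McL}. For existence and uniqueness see also
\cite{FQ2,FQT}. We give the proof because we need the last assertion.

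\begin{proposition}\label{prop:U}
Let $p$ be subcritical and $V\equiv1$. Then \eqref{eq:main} has exactly
one radial solution $U$. It satisfies $U''(0)<0$, $U'<0$ in $(0,\infty)$
and $U''\ne0$ almost everywhere. For $u=U$, the equation $L_0w=0$ has no
nonzero bounded solution in $(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shooting sets.}
Since $\Psi$ is increasing, the function
$$
E:=\frac12(u')^2-\int_0^u\Psi(t-t_+^p)\,dt
$$
is nonincreasing along solutions of \eqref{eq:ode}. If $E<0$ at a point
where $u>0$, then $u$ is bounded away from zero from that point on. In
particular, a decaying solution has $s>1$.

For $s>1$, the equation coincides near $r=0$ with the one for the
Laplacian, so it has a unique solution $u_s$. We set $u_1\equiv1$. Then
$u_s$ depends continuously on $s\ge1$; at $s=1$ this follows from the
monotonicity of $E$. If $u_s'$ has a first positive zero while $u_s>0$,
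then $u_s\le1$ there, so $E<0$. If $u_s$ decreases to a positive limit,
this limit is $1$, and again $E$ becomes negative. Hence $[1,\infty)$ is
the disjoint union of the following sets:
\begin{itemize}
\item $\mathcal P$, where $u_s>0$ and $E$ becomes negative;
\item $\mathcal N$, where $u_s$ has a first zero $R_s$ and $u'_s<0$ in $(0,R_s]$;
\item $\mathcal G$, where $u_s'<0$ in $(0,\infty)$ and $u_s\to0$. Here we set $R_s:=\infty$.
\end{itemize}
The sets $\mathcal P\ni1$ and $\mathcal N$ are relatively open. As
$s\to\infty$, the functions $s^{-1}u_s(s^{(1-p)/2}r)$ converge to a
function which, as long as it is positive, is a decreasing radial
solution of $F(D^2v)+v^p=0$. By subcriticality it changes sign, so
$\mathcal N\ne\emptyset$. Thus $s_0:=\min([1,\infty)\setminus\mathcal P)$
exists and belongs to $\mathcal G$.

\medskip\noindent\emph{Step 2: differentiability in $s$.}
Let $s\in\mathcal N\cup\mathcal G$ and $u=u_s$. Suppose that $u''$
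vanishes on a nonempty perfect set $Z\subset(0,R_s)$. Differentiating the
argument of $\Psi$ along $Z$ gives $pu^{p-1}=1+(n-1)r^{-2}$ on $Z$. So $u$
agrees on $Z$ with a function whose second derivative is positive, which
is absurd. Hence $u''$ has at most countably many zeros in $(0,R_s)$.

Let $w_s$ solve $L_0w_s=0$ with $w_s(0)=1$ and $w_s'(0)=0$. The quotients
$(u_{s'}-u_s)/(s'-s)$ solve linear equations whose coefficients converge
almost everywhere to those of $L_0$. So they converge to $w_s$ in $C^1$
on bounded subintervals of $[0,R_s]$, as $s'\to s$. For the same reason
$w_{s'}\to w_s$ as $s'\to s$ in $\mathcal N\cup\mathcal G$.

We also record an elementary fact. Suppose that
$\tilde a\phi''+\frac{n-1}r\phi'=q\phi$, where $\tilde a$ lies between $1$
and $\kappa$ and $q\ge1/2$ is bounded. If $\phi\phi'>0$ at one point,
this persists to the right. On a half-line, by \eqref{eq:decay}, either
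this happens and $|\phi|\to\infty$, or $\phi$ and $\phi'$ decay
exponentially.

\medskip\noindent\emph{Step 3: if $s\in\mathcal N\cup\mathcal G$ and $w=w_s$
has at most one zero in $(0,R_s)$, then it has exactly one. Moreover,
$w(R_s)<0$ if $s\in\mathcal N$, and $w\to-\infty$ if $s\in\mathcal G$.}

Since $u''$ is locally Lipschitz, we may differentiate the equation, and we find
$$
L_0u=(p-1)u^p,\qquad L_0(ru')=2u-2u^p\qquad\text{a.e. in }(0,R_s).
$$
Suppose that $w>0$ in $(0,R_s)$. By \eqref{eq:green},
$\omega(wu'-uw')$ is positive and increasing. But it is nonpositive at
$R_s$ if $s\in\mathcal N$, while for $s\in\mathcal G$ it either tends to
zero or is eventually negative. So $w$ has a zero $r_1$.

Choose the constant $c$ so that $v:=ru'+cu$ satisfies
$$
L_0v=2u\big(1-(u/u(r_1))^{p-1}\big).
$$
Then $wL_0v<0$ for $r\ne r_1$, so $\omega(wv'-vw')$ is negative and
decreasing. If $s\in\mathcal N$ and $w(R_s)=0$, then $w'(R_s)>0>v(R_s)$
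and this quantity is positive at $R_s$. If $s\in\mathcal G$ and $w$
decays, it tends to zero. Both cases are impossible, and the claim follows.

\medskip\noindent\emph{Step 4: conclusion.}
For $s\in[1,s_0)$, the function $u_{s_0}-u_s$ has simple zeros and is
positive at the origin. It is negative for large $r$, locally uniformly
in $s$. So it has as many zeros as for $s=1$, namely one. Letting
$s\to s_0$, we see that Step~3 applies to $s_0$.

Let $\bar s\in\mathcal G$ be any value to which Step~3 applies. Fix $r_2$
at which $u_{\bar s}<\delta$, $w_{\bar s}<0$ and $w_{\bar s}'<0$. For $s$
slightly larger than $\bar s$, the difference $u_s-u_{\bar s}$ is negative
and decreasing at $r_2$. It remains so while $u_s>0$, and hence
$s\in\mathcal N$. Likewise $w_s<0$ in $[r_2,R_s]$, so $w_s$ has exactly
one zero. If $s\in\mathcal N$ were slightly smaller than $\bar s$, then
$u_s-u_{\bar s}$ would be positive in $[r_2,R_s]$, which is absurd.

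Now let $(s_0,s_1)$ be the component of $\mathcal N$ starting at $s_0$.
By Step~3, the set where $w_s$ has exactly one zero in $(0,R_s)$ is open
and closed in this interval, so it is the whole interval. If
$s_1<\infty$, then $s_1\in\mathcal G$ and Step~3 applies to $s_1$. This
contradicts the previous paragraph. Hence $\mathcal G=\{s_0\}$.

Finally, a solution of $L_0w=0$ which is bounded near the origin is a
multiple of $w_{s_0}$, and $w_{s_0}$ is unbounded.
\end{proof}

From now on $p$ is subcritical, and $a,\omega,L_0$ refer to $U$. By
\eqref{eq:core} and the interior estimates,
\begin{equation}\label{eq:Udecay}
U_\mu+|\nabla U_\mu|+|D^2U_\mu|\le Ce^{-\sigma|x|},\qquad \mu\in[\mu_1,\mu_2].
\end{equation}
We have $a=1$ near $0$ and $a=\kappa$ near infinity. Hence the weight
$$
m(r):=\frac{\omega(r)}{a(r)\,r^{n-1}}
$$
is constant near $0$, and is a multiple of a power of $r$ near infinity.
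With $r=|x|$, set $m_\mu(x):=m(\sqrt\mu\,r)$ and
$$
\mathcal L_\mu\psi:=\Delta\psi+\big(a(\sqrt\mu\,r)-1\big)\partial_r^2\psi
-\mu\psi+pU_\mu^{p-1}\psi .
$$

\begin{proposition}\label{prop:nondeg}
Let $\psi\in H^2_{\rm loc}\cap L^\infty(\R^n)$ and
$\mathcal L_\mu\psi=f\in L^\infty(\R^n)$. Then
$$
\int_{\R^n}f\,\nabla U_\mu\,m_\mu\,dx=0 .
$$
If $f=0$, then $\psi=e\cdot\nabla U_\mu$ for some $e\in\R^n$.
\end{proposition}

\begin{proof}
By scaling, let $\mu=1$. Near the origin the principal part is the
Laplacian, so $\psi$ is $C^1$ there. The coefficients
$\psi_\ell(r),f_\ell(r)$ of $\psi,f$ along a spherical harmonic of degree
$\ell$ satisfy
$$
L_0\psi_\ell-\frac{\ell(\ell+n-2)}{r^2}\psi_\ell=f_\ell,
$$
and $\psi_\ell,\psi_\ell'$ are bounded. The positive function $\phi:=-U'$
satisfies $L_0\phi=(n-1)r^{-2}\phi$. So \eqref{eq:green} gives
\begin{equation}\label{eq:modes}
\big(\omega(\phi\psi_\ell'-\psi_\ell\phi')\big)'
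=\frac\omega a\,\phi\Big(f_\ell+\frac{(\ell-1)(\ell+n-1)}{r^2}\psi_\ell\Big),
\end{equation}
and the function being differentiated tends to zero at $0$ and at
infinity. Integration with $\ell=1$ proves the first claim.

Let $f=0$. Then $\psi_0=0$ by Proposition~\ref{prop:U}, and $\psi_1$ is a
multiple of $\phi$ by \eqref{eq:modes}. If $\ell\ge2$ and $\psi_\ell\ne0$,
then $\psi_\ell\sim cr^\ell$ at the origin, and we may assume $c>0$.
Integrate \eqref{eq:modes} up to the first positive zero of $\psi_\ell$,
or up to infinity if there is none. The left-hand side gives a
nonpositive number and the right-hand side a positive one, a contradiction.
\end{proof}

\subsection{The ansatz and the projected problem}

\begin{definition}
Let $\xi=(\xi_1,\dots,\xi_k)\in(\R^n)^k$ and $\eta>0$. The pair $(V,\xi)$
is $\eta$-admissible if, for all $x\in\R^n$, all $j$ and all $i\ne j$,
$$
|V(x)-V(\xi_j)|\le\eta\,e^{\sigma|x-\xi_j|/2},\qquad
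e^{-\sigma|\xi_i-\xi_j|/2}\le\eta .
$$
\end{definition}

For such a pair, with $\eta$ small, the ansatz is
$$
W:=\sum_{j=1}^kU_j,\qquad U_j:=U_{V(\xi_j)}(\cdot-\xi_j).
$$
If $\xi_{j(x)}$ is a point of the configuration nearest to $x$, a packing
argument gives
\begin{equation}\label{eq:tails}
\sum_{j\ne j(x)}e^{-\sigma|x-\xi_j|}\le C\eta,\qquad
\sum_{j}e^{-\sigma|x-\xi_j|/2}\le C,
\end{equation}
with $C$ independent of $k$. We fix $R_0\ge1$ such that $W\le\delta/2$
outside $\bigcup_jB_{R_0}(\xi_j)$ whenever $\eta$ is small.

We split the nonlinearity as $t_+^p=h_0(t)+h(t)$, where
$$
h(t):=\int_0^{t_+}\min\{1,(s/\delta-1)_+\}\,ps^{p-1}\,ds .
$$
Both terms are $C^1$, $h(t)>0$ exactly when $t>\delta$, and
$0\le h_0'\le\mu_1/2$. With $Y(x):=(1-|x|)_+\,x$, the \emph{projected
problem} is to find a decaying function $u$ and vectors
$c_1,\dots,c_k\in\R^n$ such that
\begin{equation}\label{eq:proj}
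\begin{cases}
F(D^2u)-Vu+u_+^p=\sum_{j}c_j\cdot Y(x-\xi_j)&\text{in }\R^n,\\[3pt]
\int_{B_{R_0}(\xi_j)}(x-\xi_j)\,h(u)\,dx=0&\text{for }j=1,\dots,k .
\end{cases}
\end{equation}
If all the $c_j$ vanish and $u\not\equiv0$, then $u>0$ by the maximum
principle, so $u$ solves \eqref{eq:main}.

Let $X$ be the Banach space of functions in $C^{0,\alpha}(\R^n)$ which
tend to zero at infinity. For $f\in X$, Perron's method and the interior
estimates give a bounded $C^2$ solution $v=:G_Vf$ of
$$
-F(D^2v)+Vv-h_0(v)=f\quad\text{in }\R^n .
$$
By \eqref{eq:decay}, it is unique and tends to zero at infinity. Moreover,
\begin{equation}\label{eq:G}
\|G_Vf\|_{C^{2,\alpha}}\le C\|f\|_X,\qquad
\|G_Vf-G_{\tilde V}\tilde f\|_X\le
C\|f-\tilde f\|_\infty+C\|V-\tilde V\|_\infty\|f\|_\infty .
\end{equation}
The second bound is the Krylov--Safonov estimate for the difference. By
\eqref{eq:decay} and \eqref{eq:G}, $G_V$ maps bounded sets of functions
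supported in a fixed ball to relatively compact subsets of $X$.

We give $X\times(\R^n)^k$ the norm
$\|(u,c)\|:=\max\{\|u\|_X,|c_1|,\dots,|c_k|\}$. Then \eqref{eq:proj} reads
$\Xi(u,c)=0$, where
$$
\Xi(u,c):=\bigg(u-G_V\Big(h(u)-\sum_jc_j\cdot Y(\cdot-\xi_j)\Big),\
\Big(\int_{B_{R_0}(\xi_j)}(x-\xi_j)h(u)\,dx\Big)_j\bigg).
$$
Let $\mathcal B_\varrho$ be the closed ball of radius $\varrho\le\delta/4$
about $(W,0)$. On this ball $u<\delta$ outside $\bigcup_jB_{R_0}(\xi_j)$,
so $\Xi$ is a compact perturbation of the identity.

\section{The infinite-dimensional reduction via invariance of domain}\label{sec:inf}

No constant in this section depends on $k$.

\subsection{The error}

\begin{lemma}\label{lem:error}
If $(V,\xi)$ is $\eta$-admissible and $\eta$ is small, then $\|\Xi(W,0)\|\le C\eta$.
\end{lemma}

\begin{proof}
We have $W=G_V(h(W)+\mathcal E)$, where
$$
\mathcal E=\sum_j\big(V-V(\xi_j)\big)U_j
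+\Big(\sum_jF(D^2U_j)-F(D^2W)\Big)+\Big(\sum_jU_j^p-W^p\Big).
$$
Since $F$ is Lipschitz, \eqref{eq:Udecay} and \eqref{eq:tails} give
$\|\mathcal E\|_\infty\le C\eta$. By \eqref{eq:G}, this bounds the first
component of $\Xi(W,0)$. For the second, note that $U_j$ is radial about
$\xi_j$ and that $|W-U_j|\le C\eta$ in $B_{R_0}(\xi_j)$.
\end{proof}

\subsection{Differences of solutions}
The following lemma is our substitute for the differentiability of $F$.

\begin{lemma}\label{lem:lin}
Let $v_l,\tilde v_l\to U_\mu$ in $C^2_{\rm loc}(\R^n)$, and let $N_l>0$. Assume that
$$
\psi_l:=\frac{v_l-\tilde v_l}{N_l}\qquad\text{and}\qquad
f_l:=\frac{F(D^2v_l)-F(D^2\tilde v_l)}{N_l}
$$
are bounded in $L^\infty_{\rm loc}$. Then, along a subsequence,
$\psi_l\to\psi$ locally uniformly and weakly in $H^2_{\rm loc}$, and
$$
f_l\rightharpoonup\Delta\psi+\big(a(\sqrt\mu\,r)-1\big)\partial_r^2\psi
\quad\text{weakly in }L^2_{\rm loc}.
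$$
\end{lemma}

\begin{proof}
Locally uniform convergence of a subsequence follows from the
Krylov--Safonov estimate. The other claims are local. Near a point where
$U_\mu''<0$, the two Hessians are negative definite for large $l$. Then
$f_l=\Delta\psi_l$, and the claims are clear.

Consider a point $x_0$ where $U_\mu''\ge0$. Then $x_0\ne0$, and we may
assume $x_0/|x_0|=e_1$. The remaining eigenvalues of $D^2U_\mu$ equal
$U_\mu'/r<0$. So for $M$ near $D^2U_\mu(x_0)$ the largest eigenvalue
$\lambda_{\max}(M)$ is simple, it depends smoothly on $M$, and
$$
F(M)=\operatorname{tr}M+(\kappa-1)\lambda_{\max}(M)_+ .
$$
It follows that, near $x_0$,
$$
f_l=\Delta\psi_l+(\kappa-1)\,\theta_l\,B_l:D^2\psi_l,
$$
where $B_l\to x\otimes x/|x|^2$ uniformly and $0\le\theta_l\le1$. Since
$U_\mu''\ne0$ almost everywhere, $\theta_l$ converges almost everywhere
to the characteristic function of $\{U_\mu''>0\}$.

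In a small ball about $x_0$, the coefficients of this operator are
uniformly close to those of $T:=b(x)\partial_{11}+\sum_{i\ge2}\partial_{ii}$,
where $b:=1+(\kappa-1)\theta_l$ lies between $1$ and $\kappa$. For
$\varphi\in C^2_c$, integration by parts gives
$$
\int T\varphi\;\partial_{11}\varphi
=\int b\,(\partial_{11}\varphi)^2+\sum_{i\ge2}\int(\partial_{1i}\varphi)^2 .
$$
Hence $\|\partial_{11}\varphi\|_2\le C\|T\varphi\|_2$, and then
$\|D^2\varphi\|_2=\|\Delta\varphi\|_2\le C\|T\varphi\|_2$. This estimate
persists under uniformly small changes of the coefficients. By the cutoff
and interpolation argument of \cite[Theorem~9.11]{GT}, $\psi_l$ is bounded
in $H^2$ near $x_0$. The coefficients converge boundedly almost
everywhere, so we can pass to the weak limit.
\end{proof}

\begin{lemma}\label{lem:inj}
There are $\varrho,\eta_0,C>0$ such that, for every $\eta_0$-admissible pair,
$$
\|z-\tilde z\|\le C\,\|\Xi(z)-\Xi(\tilde z)\|
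\qquad\text{for all }z,\tilde z\in\mathcal B_\varrho .
$$
\end{lemma}

\begin{proof}
Otherwise there are sequences, whose index we omit, with
$\varrho,\eta\to0$, and points $z=(u,c)$ and
$\tilde z=(\tilde u,\tilde c)$ in $\mathcal B_\varrho$ such that
$$
N:=\|z-\tilde z\|>0,\qquad \|\Xi(z)-\Xi(\tilde z)\|=o(N).
$$
Let $v:=G_V\big(h(u)-\sum_jc_j\cdot Y(\cdot-\xi_j)\big)$, and define
$\tilde v$ in the same way. Then $u-\tilde u=v-\tilde v+o(N)$ in $X$.
Choose the index $j$ which maximizes
$$
S:=|c_j-\tilde c_j|+\sup_{B_{R_0}(\xi_j)}|u-\tilde u| .
$$
By \eqref{eq:G} we have $N\le CS+o(N)$. It is thus enough to show that
$S=o(N)$ along a subsequence.

Translate $\xi_j$ to the origin. We may assume that $V\to\mu$ locally
uniformly and that $(c_j-\tilde c_j)/N\to\bar c$. By \eqref{eq:G} and
Lemma~\ref{lem:error}, $v$ and $\tilde v$ are bounded in $C^{2,\alpha}$ and
lie within $C(\varrho+\eta)$ of $W$ in $X$. So they converge to $U_\mu$ in
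$C^2_{\rm loc}$. Subtract their equations and apply Lemma~\ref{lem:lin}.
Then $(v-\tilde v)/N$ converges to a bounded function
$\psi\in H^2_{\rm loc}$ with
$$
\mathcal L_\mu\psi=\bar c\cdot Y,\qquad \int_{\R^n}x\,h'(U_\mu)\,\psi\,dx=0 .
$$
Set
\begin{equation}\label{eq:b}
b_\mu:=-\int_{\R^n}Y_1\,\partial_1U_\mu\,m_\mu\,dx>0 .
\end{equation}
Proposition~\ref{prop:nondeg} gives first $b_\mu\bar c=0$, and then
$\psi=e\cdot\nabla U_\mu$. After an integration by parts, the constraint
becomes $e\int h(U_\mu)=0$. Hence $\psi=0$, and $S=o(N)$.
\end{proof}

\subsection{Existence of the correction}
We use the following form of the theorem on invariance of domain
\cite[Chapter~4]{Lloyd}. If a compact perturbation of the identity is
injective on a closed ball of a Banach space, then its Leray--Schauder
degree at the image of an interior point is $\pm1$.

\begin{proposition}\label{prop:red}
Let $\varrho$ be as in Lemma~\ref{lem:inj}. If $(V,\xi)$ is
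$\eta$-admissible and $\eta$ is small, then \eqref{eq:proj} has exactly
one solution $(u,c)\in\mathcal B_\varrho$. It satisfies
$$
\|(u-W,c)\|\le C\eta,
$$
and it has index $\pm1$ as a zero of $\Xi$. It depends continuously on
$\xi$, and on $V$ with respect to the uniform norm.
\end{proposition}

\begin{proof}
Let $z_0:=(W,0)$. By Lemma~\ref{lem:inj}, $\Xi$ is injective on
$\mathcal B_\varrho$, so its degree at $\Xi(z_0)$ is $\pm1$. Also,
$\Xi(\partial\mathcal B_\varrho)$ has distance at least $\varrho/C$ from
$\Xi(z_0)$, while $\|\Xi(z_0)\|\le C\eta$. For small $\eta$, the degree at
$0$ is therefore $\pm1$ as well, and a zero exists. Uniqueness and the
estimate follow from Lemma~\ref{lem:inj}.

Let $z$ be this zero, and let $z'$ be the zero for a nearby admissible
pair $(V',\xi')$. Then $z'\in\mathcal B_\varrho$, and
$\|z-z'\|\le C\|\Xi(z')\|$. By \eqref{eq:G}, the right-hand side tends to
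zero as $(V',\xi')\to(V,\xi)$.
\end{proof}

\section{The finite-dimensional reduction}\label{sec:fin}

We must now choose $\xi$ so that the vectors $c_j$ vanish. Define the
positive radial function
$$
K_\mu(x):=\int_{|x|}^\infty m_\mu\,U_\mu\,|U_\mu'|\,dr,
\qquad\text{so that}\qquad \nabla K_\mu=m_\mu U_\mu\nabla U_\mu .
$$
It satisfies
\begin{equation}\label{eq:K}
|\nabla K_\mu(x)|\le Ce^{-\sigma|x|}\ \text{ in }\R^n,\qquad
|\nabla K_\mu(x)|\ge e^{-C|x|}\ \text{ for }|x|\ge1 .
\end{equation}
The upper bound follows from \eqref{eq:Udecay}. The lower bound follows
from Harnack's inequality for $U$ and the identity
$\omega|U'|=\int_r^\infty(\omega/a)(U-U^p)$.

\begin{proposition}\label{prop:exp}
Let $(u,c)$ be given by Proposition~\ref{prop:red}. Then, with
$\mu=V(\xi_j)$ and $b_\mu$ as in \eqref{eq:b},
$$
b_\mu\,c_j=-(K_\mu*\nabla V)(\xi_j)+o(\eta)\qquad\text{as }\eta\to0,
$$
uniformly in $k$, in $j$ and in the $\eta$-admissible pair.
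\end{proposition}

\begin{proof}
Take any sequence of $\eta_l$-admissible pairs with $\eta_l\to0$, and
translate the chosen point $\xi_j$ to the origin. Set
$$
\psi_l:=\frac{u_l-U_{V_l(0)}}{\eta_l},\qquad
\Theta_l:=\frac{V_l-V_l(0)}{\eta_l} .
$$
By Proposition~\ref{prop:red} and \eqref{eq:tails}, $|\psi_l|\le C$ on
balls whose radii tend to infinity. Moreover,
$|\Theta_l|\le e^{\sigma|x|/2}$. Along a subsequence, $V_l(0)\to\mu$,
$c_j/\eta_l\to\bar c$, $\Theta_l\rightharpoonup\Theta$ in $L^2_{\rm loc}$,
and $u_l\to U_\mu$ in $C^2_{\rm loc}$. By Lemma~\ref{lem:lin}, $\psi_l$
converges to a bounded solution of
$$
\mathcal L_\mu\psi=\Theta\,U_\mu+\bar c\cdot Y .
$$
The right-hand side is bounded, so Proposition~\ref{prop:nondeg} gives
$$
b_\mu\bar c=\int\Theta\,\nabla K_\mu
=\lim_l\int\Theta_l\,\nabla K_{V_l(0)}
=-\lim_l\frac{(K_{V_l(0)}*\nabla V_l)(0)}{\eta_l}.
$$
The sequence was arbitrary, and the claim follows.
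\end{proof}

This expansion does not detect the interaction between peaks, and it
says nothing about solutions far from the ansatz. For these two purposes
we use reflections.

Let $u$ solve \eqref{eq:main}, let $\mathcal C$ be its core, and let $e$
be a unit vector. For $t\in\R$, let $H_t:=\{x\cdot e>t\}$, and let $x^t$ be
the reflection of $x$ in $\partial H_t$. We write $f^t(x):=f(x^t)$ and
$$
w_t:=u^t-u,\qquad g_t:=(V-V^t)\,u,\qquad
\zeta_t:=1-e^{t-x\cdot e},\qquad Q(x,t):=\frac{w_t(x)}{\zeta_t(x)} .
$$
The function $Q$ extends continuously to $\R^n\times\R$, with
$Q=-2\partial_eu$ on $\partial H_t$. Subtracting the equations for $u^t$
and $u$, we find
\begin{equation}\label{eq:w}
A:D^2w_t=(V^t-q)\,w_t-g_t\quad\text{in }\R^n,
\end{equation}
where $0\le q\le p\max\{u,u^t\}^{p-1}$.

The \emph{stopping position} $t_*$ is the largest $t$ for which there is
a point $x_*\in\mathcal C\cap\overline{H_t}$ with $Q(x_*,t)\le0$. We set
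$t_*:=-\infty$ if there is no such $t$.

\begin{lemma}\label{lem:planes}
There is $C_0>0$ with the following property. Let $t\ge t_*$, and let
$\epsilon\ge0$ be such that $C_0\,g_t\ge-\epsilon$ in $H_t$. Then
$z:=w_t+\epsilon\zeta_t\ge0$ in $H_t$. If $B_r(y)\subset H_t$, then
\begin{equation}\label{eq:hopf}
Q(x,t)+\epsilon\ge C_r^{-1}e^{-C_r|x-y|}
\max\Big\{\inf_{B_{r/2}(y)}z,\ \inf_{B_r(y)}g_t\Big\}
\qquad\text{for all }x\in\overline{H_t}.
\end{equation}
The constants $C_0$ and $C_r$ do not depend on $u$, $V$, $e$ or $t$.
\end{lemma}

\begin{proof}
By the definition of $t_*$ and by continuity, $w_t\ge0$ in
$\mathcal C\cap H_t$. So at the points of $H_t$ where $w_t<0$ we have
$u^t<u<\delta$, and hence $q\le\mu_1/2$. Set $b:=\mu_1/2$ at these points
and $b:=\mu_2$ elsewhere. Then \eqref{eq:w} gives
$$
A:D^2w_t-b\,w_t\le-g_t\quad\text{in }H_t .
$$
A direct computation gives
$A:D^2\zeta_t-b\,\zeta_t\le-\min\{1,\kappa,\mu_1/2\}=:-1/C_0$. Therefore
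$$
A:D^2z-b\,z\le-(g_t)_+\quad\text{in }H_t .
$$
Since $z=0$ on $\partial H_t$ and $w_t\to0$ at infinity, the maximum
principle gives $z\ge0$.

Comparison with a multiple of $r^2-|x-y|^2$ shows that
$\inf_{B_{r/2}(y)}z\ge C_r^{-1}\inf_{B_r(y)}g_t$. Next, Hopf's barrier
shows that a bound $z\ge\tau$ on $B_{r/2}(y')$, where $B_r(y')\subset H_t$,
implies $z\ge C_r^{-1}\tau\,(r-|x-y'|)$ on $B_r(y')$. We apply this along
a chain of at most $C_r(1+|x-y|)$ such balls. The last ball is centered
at $x$ if $\dist(x,\partial H_t)\ge r$, and otherwise it is tangent to
$\partial H_t$ at the projection of $x$. This proves \eqref{eq:hopf}.
\end{proof}

\begin{remark}\rm
If $\partial_eV\ge0$ and $\partial_eV\not\equiv0$, then $g_t\ge0$ and
$g_t\not\equiv0$ in every $H_t$. Lemma~\ref{lem:planes} with $\epsilon=0$
gives $t_*=-\infty$ and $\partial_eu\le0$ in $\R^n$, which is impossible.
So \eqref{eq:main} has no solution for such potentials. For $n=1$ see \cite{FI}.
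\end{remark}

\section{Proofs of the theorems}\label{sec:proofs}

In each proof, $\mu_1$ and $\mu_2$ are chosen so that all the potentials
involved satisfy the standing assumptions of Section~\ref{sec:setting}.

\subsection{Proof of Theorem \ref{thm:peaks}}
For $P\in\overline{D_1}\times\dots\times\overline{D_k}$, consider the
potential $V(\varepsilon\,\cdot)$ and the points $\xi_j=P_j/\varepsilon$.
This pair is $C\varepsilon$-admissible for small $\varepsilon$. By
Propositions~\ref{prop:red} and~\ref{prop:exp}, the $c_j$ are continuous
in $P$ and, uniformly in $P$,
$$
-\frac{c_j}{\varepsilon}\longrightarrow
\Big(\frac1{b_\mu}\int K_\mu\Big)\Big|_{\mu=V(P_j)}\nabla V(P_j) .
$$
The scalar factor is continuous and positive. So the limit field has
degree $\prod_j\deg(\nabla V,D_j,0)\ne0$ on $D_1\times\dots\times D_k$.
For small $\varepsilon$, all the $c_j$ thus vanish at some point
$P^\varepsilon$, and $\nabla V(P_j^\varepsilon)\to0$. The function
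$u(\cdot/\varepsilon)$ is the required solution. \qed

\subsection{Proof of Theorem \ref{thm:well}}
Let $V_s:=1+s(V-1)$ for $s\in(0,1]$, and let $\mathcal S_s$ be the set of
solutions of \eqref{eq:main} with potential $V_s$.

We begin with two observations on reflections, valid for large $t$ and
uniformly in $e$. Under (V1), let $B^t$ be the ball with center $te$ and
radius $\vartheta t/4$. In this ball $\big|x/|x|-e\big|\le\vartheta/2$. Hence
\begin{equation}\label{eq:V1}
\partial_eV\ge\frac\vartheta2|\nabla V|\ \text{ in }B^t,\qquad
V\ge V^t\ \text{ in }H_t\cap B^t,\qquad
V^t-V\le Ce^{-\gamma(1-o(1))|x|}\ \text{ in }H_t .
\end{equation}
The last bound is trivial if $\gamma=0$. If $\gamma>0$, it follows from
$V^t\le1$ by integrating $\nabla V$ along rays. Under (V2), fix a ball
$B_r(y_0)$ on which $V\le1-2\tau_0$, with $\tau_0>0$. Then, for every $N$,
\begin{equation}\label{eq:V2}
V-V^t\ge\tau_0\ \text{ in }B_r(y_0^t),\qquad
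V^t-V\le1-V\le C_Ne^{-Nt}\ \text{ in }H_t .
\end{equation}

\medskip\noindent\emph{Step 1: a uniform bound.}
Suppose that the maxima of a sequence of solutions tend to infinity.
Rescaling at the maximum points, as in \cite{GS}, we obtain a bounded
positive solution of $F(D^2v)+v^p=0$. This contradicts \eqref{L}. So
$\bigcup_s\mathcal S_s$ is bounded in $L^\infty$, and hence in $C^{2,\alpha}$.
By Harnack's inequality, its elements satisfy
$u(x)\ge C^{-1}e^{-C\dist(x,\mathcal C)}$.

\medskip\noindent\emph{Step 2: the cores lie in a fixed ball.}
Suppose that $R:=\max_{\mathcal C}|x|\to\infty$ along a sequence
$u\in\mathcal S_s$, where $s$ may vary. Choose $\theta\in(0,1/2)$. Under
(V1), take it so small that $(1-\theta)\sqrt{1+\vartheta^2/16}\ge1+\theta$.
We claim that, for large $R$ and every $e$,
\begin{equation}\label{eq:claim}
t_*<(1-\theta)R,\qquad\text{and}\qquad
\partial_eu\le o(1)\ \text{ in }\{x\cdot e\ge(1-\theta)R\}.
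\end{equation}
Let $t\ge(1-\theta)R$.

Assume (V1). In $H_t\setminus B^t$ we have
$|x|^2\ge t^2+|x-te|^2\ge(1+\theta)^2R^2$. By \eqref{eq:core} and
\eqref{eq:V1}, we can take
$$
\epsilon=Cs\,e^{-\gamma R-\sigma\theta R}
$$
in Lemma~\ref{lem:planes}. If $t=t_*$, let $y:=x_*+2e$. Then
$B_1(y)\subset H_t\cap B_{R+3}(0)\subset B^t$. For $x\in B_1(y)$, the
segment from $x^t$ to $x$ has length at least $2$ and lies in
$B^t\cap B_{R+3}(0)$. Hence $g_t\ge s\,e^{-\gamma R-o(R)}$ in $B_1(y)$.
Since $Q(x_*,t)\le0$, this contradicts \eqref{eq:hopf}.

Assume (V2). By \eqref{eq:V2}, we can take $\epsilon=C_Ns\,e^{-NR}$ for
any $N$. If $t=t_*$, then $t\le R$, so $y:=y_0^t$ satisfies
$|x_*-y|\le4R$. By Step~1, $g_t\ge s\,e^{-CR}$ in $B_r(y)$. For large $N$
this again contradicts \eqref{eq:hopf}.

In both cases $t_*<(1-\theta)R$. Lemma~\ref{lem:planes} then gives
$2\partial_eu\le\epsilon$ on $\partial H_t$, and \eqref{eq:claim} is proved.

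Now choose $x_0\in\mathcal C$ with $|x_0|=R$. Along a subsequence,
$x_0/R\to e_0$, and $u(x_0+\cdot)$ converges to a bounded solution $v\ge0$ of
$$
F(D^2v)=v-v^p,\qquad v(0)=\delta .
$$
By \eqref{eq:claim}, $\partial_ev\le0$ in $\R^n$ whenever
$e\cdot e_0>1-\theta$. Since these directions form an open cone,
$v(\cdot-\rho e_0)$ converges locally uniformly to the constant $\sup v$
as $\rho\to\infty$. By the equation, this constant is $1$.

By the strong maximum principle, $z:=1-v$ is positive. It satisfies
$A:D^2z+\frac{p-1}2z\le0$ in arbitrarily large balls $B_\rho(y)$. For
large $\rho$, the function $\varphi:=(1-|x-y|^2/\rho^2)^2$ satisfies
$A:D^2\varphi+\frac{p-1}2\varphi>0$ in $B_\rho(y)$. A positive multiple
of $\varphi$ touches $z$ from below at an interior point, and this is a
contradiction. Hence all the cores lie in a fixed open ball $B_{R_1}(0)$.

\medskip\noindent\emph{Step 3: the global degree.}
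Let $T_s(u):=G_{V_s}(h(u))$ and, for $M$ large,
$$
\mathcal O:=\Big\{u\in X:\ \|u\|_X<M,\ \ \sup u>2\delta,\ \ \sup_{|x|\ge R_1}u<\delta\Big\}.
$$
The nonzero fixed points of $T_s$ are the elements of $\mathcal S_s$, and
they lie in $\mathcal O$ by Steps~1 and~2. The homotopy $T_s$ is compact
on $\overline{\mathcal O}$. So $\deg(I-T_s,\mathcal O,0)$ does not depend
on $s\in(0,1]$, and it suffices to show that it is nonzero for small $s$.

\medskip\noindent\emph{Step 4: the reduced field at infinity.}
For $\xi=te$, integration by parts and reflection give
$$
e\cdot(K_1*\nabla V)(\xi)=\int_{H_t}(V-V^t)(x)\,|\partial_eK_1(x-\xi)|\,dx .
$$
We estimate this integral using \eqref{eq:K}. Under (V1), by
\eqref{eq:V1}, the positive part of the integrand contributes at least
$e^{-\gamma t-o(t)}$, and the negative part at most
$e^{-\gamma t-\sigma\vartheta t/4+o(t)}$. Under (V2), by \eqref{eq:V2},
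the corresponding bounds are $e^{-Ct}$ and $C_Ne^{-Nt}$. So there is
$R_2>R_1$ such that
\begin{equation}\label{eq:out}
\xi\cdot(K_1*\nabla V)(\xi)>0\qquad\text{for }|\xi|=R_2 .
\end{equation}

\medskip\noindent\emph{Step 5: the degree for small $s$.}
On the open set $\{\sup u>\delta\}\subset X$, consider the continuous barycenter
$$
\beta(u):=\frac{\int x\,h(u)\,dx}{\int h(u)\,dx},
$$
and let
$$
\mathcal U:=\big\{u:\ |\beta(u)|<R_2,\ \ \|u-U(\cdot-\beta(u))\|_X<\varrho/2\big\}.
$$
By Steps~1 and~2 and \eqref{eq:core}, the set $\bigcup_s\mathcal S_s$ is
relatively compact in $X$. By Proposition~\ref{prop:U}, its limit points
as $s\to0$ are translates of $U$. So $\mathcal S_s\subset\mathcal U$ for
small $s$, and by excision we may replace $\mathcal O$ with $\mathcal U$.

On $\mathcal U\times\{c\in\R^n:|c|<\varrho\}$, consider for $\tau\in[0,1]$ the map
$$
\mathcal H_\tau(u,c):=\Big(u-G_{V_s}\big(h(u)-c\cdot Y(\cdot-\beta(u))\big),\
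(1-\tau)c-\tau\beta(u)\Big).
$$
By the reduction property of the degree, $\mathcal H_0$ has the same
degree as $I-T_s$.

Let $(u,c)$ be a zero of $\mathcal H_\tau$ in the closure of the domain,
and let $\xi:=\beta(u)$. The pair $(V_s,\xi)$ is $Cs$-admissible, and
$(u,c)$ is the solution given by Proposition~\ref{prop:red} with $k=1$.
So it lies within $Cs$ of $(U(\cdot-\xi),0)$, and it can belong to the
boundary only if $|\xi|=R_2$. In that case Proposition~\ref{prop:exp} and
\eqref{eq:out} give $c\cdot\xi<0$ for small $s$. Then the second
component of $\mathcal H_\tau(u,c)$ is nonzero, a contradiction. Hence
$\mathcal H_0$ and $\mathcal H_1$ have the same degree.

The map $\mathcal H_1$ has exactly one zero, namely the solution of
\eqref{eq:proj} for $\xi=0$. Near this zero, we deform
$Y(\cdot-\beta(u))$ to $Y$, and we multiply the second component by the
positive factor $\int h(u)$. Neither deformation changes the zeros. The
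resulting map is $\Xi$, up to the sign of its second component. By
Proposition~\ref{prop:red}, the degree is $\pm1$. Therefore
$\mathcal S_1\ne\emptyset$. \qed

\subsection{Proof of Theorem \ref{thm:ring}}
Let
$$
\xi_j:=R\Big(\cos\frac{2\pi(j-1)}k,\ \sin\frac{2\pi(j-1)}k,\ 0,\dots,0\Big),
\qquad j=1,\dots,k .
$$
Fix a small $\eta>0$, and then $d\ge10R_0$ with $e^{-\sigma d/2}\le\eta$.
Define $R_k$ by $2R_k\sin(\pi/k)=d$. For large $R$, the assumption on $V'$ gives
\begin{equation}\label{eq:slow}
|V(x)-V(\xi_j)|\le CR^{-\nu}e^{\sigma|x-\xi_j|/2}\qquad\text{for all }x\in\R^n .
\end{equation}
We introduce the auxiliary potentials
$$
V_\tau(x):=V(x)+\tau\tanh(|x|-R),\qquad 0\le\tau\le\eta/2 .
$$
For large $k$ and all $R\ge R_k$, the pair $(V_\tau,\xi)$ is
$\eta$-admissible. By uniqueness, the solution given by
Proposition~\ref{prop:red} is invariant under all orthogonal maps which
preserve the polygon. So $c_j=\Gamma(R,\tau)\,\xi_j/R$ for a continuous
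real function $\Gamma$. We will show that $\Gamma(\cdot,0)$ changes sign.

\medskip\noindent\emph{Step 1: two signs given by the potential.}
Fix $k$ and let $R\to\infty$. By \eqref{eq:slow}, $(V,\xi)$ is
$CR^{-\nu}$-admissible. Proposition~\ref{prop:exp} gives, with $\mu=V(\xi_1)$,
$$
b_\mu\,\Gamma(R,0)=\Big(V_*\int K_\mu+o(1)\Big)R^{-\nu}>0 .
$$
For $R=R_k$ and $\tau=\eta/2$, the same proposition gives
$$
b_\mu\,\Gamma(R_k,\eta/2)=-\frac\eta2\int\frac{K_\mu(y)}{\cosh^2y_1}\,dy+o(\eta)+o_k(1),
$$
where $o_k(1)\to0$ as $k\to\infty$. This is negative if $\eta$ has been
fixed small enough and $k$ is large.

\medskip\noindent\emph{Step 2: reduction to a nonexistence statement.}
We claim that $\Gamma(R_k,\tau)\ne0$ for all $\tau\in[0,\eta/2]$, if $k$
is large. By Step~1, this gives $\Gamma(R_k,0)<0$, and hence
$\Gamma(R,0)=0$ for some $R>R_k$. The corresponding function $u$ solves
\eqref{eq:main}. Its core contains the points $\xi_j$ and lies in
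$\bigcup_jB_{R_0}(\xi_j)$, so $u$ is not radial. Since $R_k\to\infty$, the
theorem follows from the claim.

Suppose then that $R=R_k$ and that $\Gamma(R,\tau)=0$. Thus $u$ solves
\eqref{eq:main} with potential $V_\tau$. In what follows, constants may
depend on $d$, but not on $k$.

\medskip\noindent\emph{Step 3: approximate symmetry.}
We move planes in the direction $e_1$. For $t=R-R_0$, the point $\xi_1$
belongs to the core and its reflection does not. Hence
$R-R_0\le t_*\le R+R_0$. From now on $t=t_*$. We write
$$
g_t=(V-V^t)\,u+\tau\big(\tanh(|x|-R)-\tanh(|x^t|-R)\big)u .
$$
The second term is nonnegative in $H_t$. For the first, note that
$u\le Ce^{-\sigma(x_1-t)}$ in $H_t$ by \eqref{eq:core}, and that
$|V-V^t|\le CR^{-\nu}|x_1-t|$ for $|x_1-t|\le R/4$. So the first term is
$O(R^{-\nu})$ in $H_t$, and Lemma~\ref{lem:planes} applies with
$\epsilon=CR^{-\nu}$.

Let $y:=x_*+2e_1$. In $B_1(y)$ we have $\big||x|-R\big|\le C$ and
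$|x|-|x^t|\ge1$, and $u\ge1/C$ by Harnack's inequality. So
$g_t\ge\tau/C-C\epsilon$ there. Since $Q(x_*,t)\le0$, estimate
\eqref{eq:hopf} gives
$$
\tau\le C\epsilon,\qquad \inf_{B_{1/2}(y)}z\le C\epsilon .
$$
Let $\bar x$ be the projection of $x_*$ onto $\partial H_t$. Then
$|g_t|\le C\epsilon$ in $B_{5d}(\bar x)$. By \eqref{eq:w}, the
nonnegative function $z$ solves in $B_{5d}(\bar x)\cap H_t$ a linear
equation with bounded coefficients and right-hand side $O(\epsilon)$.
Harnack's inequality along chains of balls, together with the oddness of
$w_t$, gives
$$
|w_t|\le C\epsilon\,|x_1-t|^{-N}\quad\text{in }B_{4d}(\bar x)
$$
for some $N\ge1$. We apply to \eqref{eq:w} the local maximum principle
\cite[Theorem~9.20]{GT} with exponent $1/(2N)$, and we obtain
\begin{equation}\label{eq:sym}
|u^t-u|\le C\epsilon\quad\text{in }B_{3d}(\bar x).
\end{equation}

\medskip\noindent\emph{Step 4: the curvature of the ring.}
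Let $\xi_j$ be the vertex with $x_*\in B_{R_0}(\xi_j)$. Then
$|\xi_j\cdot e_1-t|\le R_0$, so the angle between $\xi_j$ and $e_1$ is
$O(R^{-1/2})$. For large $k$, the three vertices $\xi_i$ with
$i=j-1,j,j+1$ (modulo $k$) therefore lie within $2R_0$ of $\partial H_t$.

Let $B_i$ be the ball of radius $3R_0$ centered at the projection of
$\xi_i$ onto $\partial H_t$. It is invariant under the reflection and
lies in $B_{3d}(\bar x)$. It contains $B_{R_0}(\xi_i)$ and meets none of
the other balls $B_{R_0}(\xi_{i'})$. By the constraint in \eqref{eq:proj}
and by \eqref{eq:sym},
$$
(\xi_i\cdot e_1-t)\int_{B_i}h(u)
=\int_{B_i}(x_1-t)\,h(u)
=\frac12\int_{B_i}(x_1-t)\big(h(u)-h(u^t)\big)=O(\epsilon).
$$
Since $\int_{B_i}h(u)\ge1/C$, we get $\xi_i\cdot e_1=t+O(\epsilon)$ for
all three indices. On the other hand,
$$
\xi_{j-1}-2\xi_j+\xi_{j+1}=-\frac{d^2}{R^2}\,\xi_j .
$$
Taking first coordinates gives $R^{-1}\le CR^{-\nu}$. Since $\nu>1$, this
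is false for large $k$. This proves the claim of Step~2, and with it the
theorem. \qed

\begin{thebibliography}{99}

\bibitem{ABR} A. Aftalion, J. Busca, W. Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations \textbf{4} (1999), 907--932.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CDS} G. Cerami, G. Devillanova, S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations \textbf{23} (2005), 139--168.

\bibitem{CMP} I. Ceresa Dussel, M. Medina, A. Pistoia, \emph{Weakly competing bubbles for a critical elliptic system in higher dimensions}, arXiv preprint, 2026.

\bibitem{CL} A. Cutr\`i, F. Leoni, \emph{On the Liouville property for fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{17} (2000), 219--245.

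\bibitem{DS} F. Da Lio, B. Sirakov, \emph{Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations}, J. Eur. Math. Soc. \textbf{9} (2007), 317--330.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982), 41--63.

\bibitem{FI} P. Felmer, N. Ikoma, \emph{Existence and nonexistence of positive solutions to some fully nonlinear equation in one dimension}, J. Funct. Anal. \textbf{275} (2018), 2162--2196.

\bibitem{FQ1} P. Felmer, A. Quaas, \emph{On critical exponents for the Pucci's extremal operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 843--865.

\bibitem{FQ2} P. Felmer, A. Quaas, \emph{Positive radial solutions to a `semilinear' equation involving the Pucci's operator}, J. Differential Equations \textbf{199} (2004), 376--393.

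\bibitem{FQT} P. Felmer, A. Quaas, M. Tang, \emph{On uniqueness for nonlinear elliptic equation involving the Pucci's extremal operator}, J. Differential Equations \textbf{226} (2006), 80--98.

\bibitem{FW} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. \textbf{69} (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{GS} B. Gidas, J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{6} (1981), 883--901.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

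\bibitem{Li} Y. Y. Li, \emph{On a singularly perturbed elliptic equation}, Adv. Differential Equations \textbf{2} (1997), 955--980.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{Lloyd} N. G. Lloyd, \emph{Degree theory}, Cambridge University Press, 1978.

\bibitem{McL} K. McLeod, \emph{Uniqueness of positive radial solutions of $\Delta u+f(u)=0$ in $\R^n$, II}, Trans. Amer. Math. Soc. \textbf{339} (1993), 495--505.

\bibitem{Oh} Y.-G. Oh, \emph{On positive multi-lump bound states of nonlinear Schr\"odinger equations under multiple well potential}, Comm. Math. Phys. \textbf{131} (1990), 223--253.

\bibitem{QS} A. Quaas, B. Sirakov, \emph{Existence results for nonproper elliptic equations involving the Pucci operator}, Comm. Partial Differential Equations \textbf{31} (2006), 987--1003.

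\bibitem{Rab} P. H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. \textbf{43} (1992), 270--291.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 423--439.

\end{thebibliography}

\end{document}
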